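\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\GP}{\mathrm{GP}}

\begin{document}
\title[Ground states on the $\ell^p$ sphere]{Sharp Delocalization of Ground States in the Disordered Curie--Weiss Model under $\ell^p$ constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ground states of the Curie--Weiss model with random couplings on the $\ell^p$ sphere of radius $n^{1/p}$, for $2<p<\infty$. For Gaussian pair couplings the ground state is the optimizer of the $\ell^p$-Gaussian-Grothendieck problem, whose coordinates were known to be at most $Cn^{2/(3p-2)}$. We prove that they are at most $C(\log n)^{1/(2p-2)}$, for interactions of every order and for Gaussian or bounded couplings. In the Gaussian-Grothendieck problem this is the true order, and we express the leading constant through the ground state energy and the self-overlap. For that problem we also show that no coordinate is close to zero, and we confirm a prediction of Chen and Sen that there are exponentially many nearly orthogonal near optimizers. The main tool is a bound on the width of the set of near ground states. It is proved by exchanging sites and needs no uniqueness or stability of the optimizer.
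\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Model}
Fix $p\in(2,\infty)$, an integer $d\ge2$, and $J\ge0$. Write $\|x\|_{n,p}=(\frac1n\sum_i|x_i|^p)^{1/p}$ and
\[
S_{n,p}=\{x\in\R^n:\|x\|_{n,p}=1\},\qquad B=\{x\in\R^n:\|x\|_{n,p}\le1\}.
\]
Let $\xi$ be a random variable with mean zero and variance one, which is \emph{either standard Gaussian or bounded}. Let $g=(g_{i_1\dots i_d})$ be an array of independent copies of $\xi$ indexed by $[n]^d$. The Hamiltonian is
\begin{equation}\label{eq:H}
H(x)=\frac1{n^{(d-1)/2}}\sum_{i_1,\dots,i_d=1}^n g_{i_1\dots i_d}\,x_{i_1}\cdots x_{i_d}+Jn\Bigl(\frac1n\sum_{i=1}^n x_i\Bigr)^d .
\end{equation}
For $d=2$ the second term is, up to its diagonal, the Curie--Weiss energy studied on $S_{n,p}$ by Dey and Kim \cite{DK}. The first term makes the couplings random. Put
\[
M=\max_{x\in B}H(x),\qquad \cM(L)=\{x\in B:H(x)\ge M-L\}.
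\]
Outside an event of exponentially small probability, $M$ is of order $n$ (Lemma~\ref{lem:reg}), and all maximizers then lie on $S_{n,p}$. We call them \emph{ground states} and denote them by $\sigma$.

The choice $d=2$, $J=0$, $\xi$ Gaussian is the \emph{$\ell^p$-Gaussian-Grothendieck problem}. For it, Chen and Sen \cite{CS} proved that $M/n$ converges almost surely to a constant $\GP_p\in(0,\infty)$, which they described by a Parisi-type formula.

\subsection{Motivation}
For constant couplings and $p\ge 2$, Dey and Kim \cite{DK} located the phase transition and described the typical configuration. They ask for methods that apply to constrained spin models more generally, they propose interactions of higher order, and they name the Gaussian-Grothendieck problem as one reason for their study. Their transform relies on the energy being a function of a few sums of the spins. This structure is lost once the couplings are random.

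The first question about a configuration on $S_{n,p}$ is whether the constraint is shared evenly among the sites. For the Gaussian-Grothendieck problem the answer is known when $p\le2$. If $1\le p<2$, the optimizer has a spike of order $n^{1/p}$ \cite{CS}. If $p=2$, it is uniformly distributed on the sphere, and its largest coordinate has order $\sqrt{\log n}$. In the spin glass regime $p>2$, Chen and Sen obtained
\begin{equation}\label{eq:CS}
\|\sigma\|_\infty\le Cn^{2/(3p-2)},
\end{equation}
and to our knowledge this has not been improved. They also predicted that the near optimizers contain exponentially many nearly orthogonal points. We determine the size of $\|\sigma\|_\infty$ and prove this prediction.

\subsection{Main Results}
Constants $c,C>0$ depend only on $p,d,J$ and the law of $\xi$, unless we indicate otherwise.

\subsubsection{Coordinates of the ground state}
Our first result holds for the general model \eqref{eq:H} and covers all near ground states at once.

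\begin{thm}[Delocalization]\label{thm:deloc}
There are nonnegative random variables $X_1,\dots,X_n$, with $\pr(X_j>s)\le Ce^{-cs^2}$ for all $s\ge0$, such that with probability at least $1-Ce^{-cn}$,
\[
|x_j|\le C\Bigl(1+X_j^{1/(p-1)}+\bigl(M-H(x)\bigr)^{1/p}\Bigr)\qquad\text{for all }x\in B\text{ and }j\in[n].
\]
In particular, for each $A>0$ there is $C_A$ such that, for large $n$, with probability at least $1-n^{-A}$ every ground state satisfies
\[
\|\sigma\|_\infty\le C_A(\log n)^{1/(2p-2)}.
\]
\end{thm}

A uniform point of $S_{n,p}$ has largest coordinate of order $(\log n)^{1/p}$. Since $2p-2>p$, a ground state is flatter than a random point. The next theorem shows that the exponent is exact.

\begin{thm}[Sharp asymptotics]\label{thm:sharp}
In the Gaussian-Grothendieck problem with $2<p<\infty$,
\[
\frac{\|\sigma\|_\infty^{\,p-1}}{\|\sigma\|_{n,2}\sqrt{\log n}}\longrightarrow\frac1{\GP_p}\qquad\text{in probability.}
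\]
\end{thm}

The coordinates are also bounded from below. In particular $c\le\|\sigma\|_{n,2}\le1$, so $\|\sigma\|_\infty$ has order exactly $(\log n)^{1/(2p-2)}$ in Theorem~\ref{thm:sharp}.

\begin{thm}[Gap at zero]\label{thm:gap}
Let $d=2$. With probability at least $1-Ce^{-cn}$, every ground state satisfies $\min_j|\sigma_j|\ge c$.
\end{thm}

\subsubsection{The set of near ground states}
For $y\in\R^n$, let $v(y)$ be the array indexed by $[d]\times[n]^{d-1}$ that consists of $d$ copies of $n^{-(d-1)/2}y^{\otimes(d-1)}$. Let $\gamma$ be an array of the same shape, filled with fresh independent copies of $\xi$. Then $\la\gamma,v(y)\ra$ is the random field that the configuration $y$ would exert on a new site. We define the \emph{width} of a set $\cA\subset B$ by
\[
w(\cA)=\E_\gamma\sup_{y\in\cA}|\la\gamma,v(y)\ra| .
\]
For $d=2$ and Gaussian $\xi$, this is $\sqrt{2/n}$ times the Gaussian width of $\cA\cup(-\cA)$.

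\begin{thm}[Width]\label{thm:width}
For all $n$ and all $L\ge1$,
\[
\pr\bigl(w(\cM(L))>C\sqrt L\bigr)\le Ce^{-cL}.
\]
\end{thm}

The point is that this holds down to $L$ of order one, where the limiting energy gives no information. In the Gaussian-Grothendieck problem, Sudakov's minoration then shows that with probability at least $1-Ce^{-cL}$, any subset of $\cM(L)$ that is $\delta$-separated in $\|\cdot\|_{n,2}$ has at most $e^{CL/\delta^2}$ points. For $L$ proportional to $n$, exponentially many separated points do occur.

\begin{thm}[Multiple peaks]\label{thm:peaks}
Consider the Gaussian-Grothendieck problem with $2<p<\infty$. For each $\eps>0$ there is $c_\eps>0$ such that, for large $n$, the following holds with probability at least $1-e^{-c_\eps n}$. There are at least $e^{c_\eps n}$ points of $S_{n,p}$ at which $H\ge(1-\eps)M$, any two of which have inner product at most $\eps n$ in absolute value.
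\end{thm}

\subsection{Heuristics behind the proof}
At a ground state, $|\sigma_j|^{p-1}$ is proportional to $|\partial_jH(\sigma)|$. If $\sigma$ were independent of the couplings of site $j$, this field would be subgaussian. A leave-one-out argument would try to show that $\sigma$ hardly moves when site $j$ is deleted. No such stability is known for this model.

We bound the field over every configuration that the other sites could adopt. Deleting a spin of size $r$ costs energy of order $r^p$. By Theorem~\ref{thm:width}, the configurations within that energy of the maximum produce a field of at most $Cr^{p/2}$ plus a subgaussian term. The field needed to sustain the spin has order $r^{p-1}$, and $p-1>p/2$.

Theorem~\ref{thm:width} comes from the exchangeability of the sites. A fresh field of strength $\sqrt k$ can be imitated by $k$ of the existing sites, all given the same spin. Freeing a typical block of $k$ sites costs energy $O(k)$, and after the block has been put back the energy cannot exceed $M+O(k)$. So the fresh field gains only $O(k)$.

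For the lower bound in Theorem~\ref{thm:sharp} we construct a change of the coupling matrix that raises one coordinate of the optimizer and leaves all other coordinates exactly in place. It can be applied at a positive fraction of the sites, and we compute its cost in probability.

\subsection{Related Literature}
The worst-case $\ell^p$ Grothendieck problem is surveyed in \cite{KN}. After \cite{CS}, the limit of $M/n$ was found for vector spins by Dominguez \cite{Dom}, and its universality was proved by Sawhney and Sellke \cite{SS}. These works concern the optimal value. Delocalization for $p=d=2$ belongs to random matrix theory and rests on resolvents \cite{ESY}. For matrices with nonnegative entries, where the maximizer is close to a constant vector, sup-norm bounds were obtained in \cite{DMR}. Local fields of the Sherrington--Kirkpatrick model at high temperature are studied in \cite{Cha10}.

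Adding and deleting sites is the cavity method \cite{MPV,ASS}. We use it as an inequality at finite $n$ and zero temperature. The penalized functional of Section~\ref{sec:pair} is taken from \cite{CS}, and the density formula there is of Kac--Rice type \cite{AW}. Theorem~\ref{thm:gap} is a stability argument of a kind familiar in the physics of soft spin glasses; see \cite{BLRUZ}.

For Ising spins, multiple peaks were established in \cite{Cha09,CHL,Eld}. Our proof of Theorem~\ref{thm:peaks} follows Chatterjee's scheme \cite{Cha09}, which combines the quadratic coupling of \cite{GT} with a Hermite expansion. We apply it to moments of order $n$ to obtain exponential bounds.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of an array and the operator norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. For $I\subset[n]$, the vector $y^{-I}$ is $y$ with the coordinates in $I$ set to zero, and $y_I=y-y^{-I}$. We abbreviate $y^{-\{j\}}$ to $y^{-j}$. The set $B_T$ consists of the points of $B$ supported in $T$. For $y\in B$ we have $\|y\|\le\sqrt n$ and $\|v(y)\|\le\sqrt d$.

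\subsection{Organization}
Section~\ref{sec:aux} collects preliminary estimates. Theorems~\ref{thm:width} and~\ref{thm:deloc} are proved in Section~\ref{sec:width}, Theorems~\ref{thm:gap} and~\ref{thm:sharp} in Section~\ref{sec:pair}, and Theorem~\ref{thm:peaks} in Section~\ref{sec:peaks}. Section~\ref{sec:open} lists what remains open.

\section{Auxiliary Lemmas}\label{sec:aux}

\subsection{The law of the couplings}

\begin{lem}\label{lem:law}
Let $\gamma,\gamma_1,\gamma_2,\dots$ be independent finite arrays of the same shape with independent entries distributed as $\xi$. Let $f$ be convex and $\ell$-Lipschitz.
\begin{enumerate}
\item[(a)] For all $s\in\R$, $\E e^{s(f(\gamma)-\E f(\gamma))}\le e^{Cs^2\ell^2}$. Hence $\pr(|f(\gamma)-\E f(\gamma)|>t)\le2e^{-ct^2/\ell^2}$.
\item[(b)] There is $\kappa\in(0,1]$, depending only on the law of $\xi$, such that for all $k\ge1$,
\[
\E f(\kappa\sqrt k\,\gamma)\le\E f(\gamma_1+\dots+\gamma_k).
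\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Gaussian concentration in one case and Talagrand's concentration inequality for convex functions of bounded variables in the other \cite{Tal,Led}.

In (b), the Gaussian case holds with $\kappa=1$. Suppose that $|\xi|\le K$. By changing one entry at a time, it suffices to treat scalars. Let $S$ be a sum of $k$ independent copies of $\xi$. Then $\E S^4\le4K^2k^2$, and H\"older's inequality gives
\[
\E|S|\ge(\E S^2)^{3/2}(\E S^4)^{-1/2}\ge\sqrt k/(2K).
\]
The variable $S'=\E[S\mid \mathbf 1_{S>0}]$ is centered and takes two values, each of modulus at least $\E|S|/2$. With $\kappa=1/(4K^2)$, the centered variable $\kappa\sqrt k\,\xi$ lies between these values. Bounding $f$ by its chord and then using Jensen's inequality gives $\E f(\kappa\sqrt k\,\xi)\le\E f(S')\le\E f(S)$.
\end{proof}

\subsection{Cavity fields and regularity}
Let $T\subset[n]$ and $i\notin T$. Let $g^{i,T}$ be the array whose entry at $(l,\mathbf b)\in[d]\times T^{d-1}$ is the entry of $g$ obtained by inserting the index $i$ into $\mathbf b$ at position $l$. For $y\in B_T$,
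\begin{equation}\label{eq:cav}
\bigl|\partial_iH(y)-\la g^{i,T},v(y)\ra\bigr|\le dJ.
\end{equation}
The arrays $g^{i,T}$, $i\notin T$, use disjoint sets of entries of $g$. They are independent of the $\sigma$-field $\mathcal F_T$ generated by the entries indexed by $T^d$, and $\mathcal F_T$ determines $H$ on $B_T$.

\begin{lem}\label{lem:reg}
There is an event $\Omega$ with $\pr(\Omega)\ge1-Ce^{-cn}$ on which $M\ge cn$ and
\[
|H(x)|\le Cn,\qquad\|\nabla H(x)\|\le C\sqrt n,\qquad\|\nabla^2H(x)\|\le C\qquad\text{whenever }\|x\|\le2\sqrt n .
\]
Moreover, $\Lambda:=\sup_{\|y\|\le\sqrt n}\|\nabla_y\la\gamma,v(y)\ra\|$ satisfies $\E\Lambda\le C$.
\end{lem}

\begin{proof}
Let $G$ be an array indexed by $[n]^m$, $1\le m\le d$, with independent entries distributed as $\xi$. Let $\|G\|_{\rm inj}$ be the maximum of $\la G,u_1\otimes\dots\otimes u_m\ra$ over unit vectors. This is at most twice the maximum over a product of $1/(2m)$-nets, which has at most $e^{Cn}$ points. Lemma~\ref{lem:law}(a) therefore gives $\pr(\|G\|_{\rm inj}>C\sqrt n+t)\le2e^{-ct^2}$. The bound on $\E\Lambda$ follows by multilinearity. So do the three bounds for the first term $H_0$ of \eqref{eq:H}, and the second term satisfies them deterministically.

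For the lower bound on $M$, let $T=\{1,\dots,\lfloor n/2\rfloor\}$ and $y=\mathbf 1_T$. For $i\notin T$, the variable $\partial_iH_0(y)$ is $n^{-(d-1)/2}$ times a sum of $d|T|^{d-1}$ couplings, so $\E|\partial_iH_0(y)|\ge c$ by Lemma~\ref{lem:law}(b). The functions $\sum_{i\notin T}|\partial_iH_0(y)|$ and $H_0(y)$ of $g$ are convex and $\sqrt{dn}$-Lipschitz, and the second is centered. Let $z_i=\operatorname{sgn}\partial_iH_0(y)$ for $i\notin T$, and $z_i=0$ on $T$. For fixed $\delta\in(0,1/2]$, with exponentially small failure probability,
\[
H_0(y+\delta z)\ge H_0(y)+\delta\sum_{i\notin T}|\partial_iH_0(y)|-C\delta^2n\ge(c\delta-C\delta^2)n .
\]
Take $\delta$ small. The point $y+\delta z$ lies in $B$ and has nonnegative coordinate sum, so $M\ge H_0(y+\delta z)\ge cn$.
\end{proof}

\section{Proofs of the width bound and of delocalization}\label{sec:width}

\subsection{Proof of Theorem~\ref{thm:width}}
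Since $w(B)\le\sqrt n\,\E\Lambda\le C\sqrt n$, we may assume that $1\le L<n/4$. Let $k=\lceil L\rceil$ and $\lambda=\kappa\sqrt k$. Fix disjoint sets $I_1,\dots,I_m\subset[n]$ of size $k$, where $m=\lfloor n/k\rfloor\ge n/(2k)$, and put $T_l=[n]\setminus I_l$. For $T\subset[n]$ define
\[
F_T(\gamma)=\max_{y\in B_T}\bigl\{H(y)+|\la\gamma,v(y)\ra|\bigr\}.
\]
This function is convex, $\sqrt d$-Lipschitz, and determined by $\mathcal F_T$.

\smallskip\noindent\textbf{Step 1: Deleting a block.}
Work on $\Omega$, and let $y\in B$. By Taylor's formula at $y$,
\[
\frac1m\sum_{l=1}^m\bigl(H(y)-H(y^{-I_l})\bigr)\le\frac1m\sum_{l=1}^m\bigl(\la\nabla H(y),y_{I_l}\ra+C\|y_{I_l}\|^2\bigr)\le\frac{Cn}m\le Ck .
\]
Also,
\[
\frac1m\sum_{l=1}^m\bigl|\la\gamma,v(y)-v(y^{-I_l})\ra\bigr|\le\frac\Lambda m\sum_{l=1}^m\|y_{I_l}\|\le\Lambda\sqrt{2k}.
\]
Apply these bounds to a maximizer $y$ in the definition of $F_{[n]}(\lambda\gamma)$, and integrate over $\gamma$. On $\Omega$ we obtain
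\begin{equation}\label{eq:s1}
\E_\gamma F_{[n]}(\lambda\gamma)\le\frac1m\sum_{l=1}^m\E_\gamma F_{T_l}(\lambda\gamma)+Ck .
\end{equation}

\smallskip\noindent\textbf{Step 2: Replacing the fresh field.}
Let $\Gamma_l=\sum_{i\in I_l}g^{i,T_l}$, and set
\[
Y_l=\E\bigl[F_{T_l}(\Gamma_l)\mid\mathcal F_{T_l}\bigr]-F_{T_l}(\Gamma_l),\qquad\overline Y=\frac1m\sum_{l=1}^mY_l .
\]
Lemma~\ref{lem:law}(b), applied conditionally on $\mathcal F_{T_l}$, gives
\begin{equation}\label{eq:s2}
\E_\gamma F_{T_l}(\lambda\gamma)\le F_{T_l}(\Gamma_l)+Y_l .
\end{equation}
Given $\mathcal F_{T_l}$, the variable $F_{T_l}(\Gamma_l)$ is a convex $\sqrt{dk}$-Lipschitz function of the $k$ arrays $g^{i,T_l}$. Hence $\E e^{sY_l}\le e^{Cks^2}$. The $Y_l$ are dependent, but convexity of the exponential gives the same bound for $\overline Y$. Thus
\begin{equation}\label{eq:s2b}
\pr(\overline Y>k)\le e^{-ck}.
\end{equation}

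\smallskip\noindent\textbf{Step 3: Putting the block back.}
Work on $\Omega$. For $y\in B_{T_l}$, let $z=y\pm\mathbf 1_{I_l}$. Taylor's formula at $y$ and \eqref{eq:cav} give
\[
H(z)\ge H(y)\pm\la\Gamma_l,v(y)\ra-Ck .
\]
On the other hand, $\sum_i|z_i|^p\le n+k$, so homogeneity gives $H(z)\le(1+k/n)^{d/p}M\le M+Ck$. Maximizing over $y$ and over the sign, we get
\begin{equation}\label{eq:s3}
F_{T_l}(\Gamma_l)\le M+Ck .
\end{equation}

On $\Omega\cap\{\overline Y\le k\}$, inequalities \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} yield
\[
M-L+\lambda\,w(\cM(L))\le\E_\gamma F_{[n]}(\lambda\gamma)\le M+Ck .
\]
So $w(\cM(L))\le C\sqrt L$ on this event. By \eqref{eq:s2b} and $L\le n$, its complement has probability at most $Ce^{-cL}$.\qed

\subsection{A bound on the cavity field}
For $j\in[n]$, let $T=[n]\setminus\{j\}$ and
\[
\cA_j(L)=\Bigl\{y\in B_T:H(y)\ge\max_{B_T}H-L\Bigr\}.
\]
This set is determined by $\mathcal F_T$. If $\cM(L)\cap B_T$ is nonempty, then $M-L\le\max_{B_T}H\le M$, and therefore
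\begin{equation}\label{eq:incl}
\cM(L)\cap B_T\subset\cA_j(L)\subset\cM(2L).
\end{equation}

\begin{prop}\label{prop:cav}
There is a constant $C_1$, and for each $j$ a nonnegative random variable $X_j$ with $\pr(X_j>s)\le Ce^{-cs^2}$, such that
\[
|\partial_jH(y)|\le X_j+C_1\sqrt{M-H(y)}\qquad\text{for all }y\in B\text{ with }y_j=0 .
\]
\end{prop}

\begin{proof}
Let $L\ge1$. Given $\mathcal F_T$, the variable $\sup_{y\in\cA_j(L)}|\la g^{j,T},v(y)\ra|$ is a convex $\sqrt d$-Lipschitz function of $g^{j,T}$ with mean $w(\cA_j(L))$. It exceeds this mean by more than $\sqrt L$ with probability at most $2e^{-cL}$. Combine this with \eqref{eq:cav}, \eqref{eq:incl} and Theorem~\ref{thm:width}. With probability at least $1-Ce^{-cL}$,
\begin{equation}\label{eq:level}
|\partial_jH(y)|\le C_2\sqrt L\qquad\text{for all }y\in\cM(L)\cap B_T .
\end{equation}
Let $C_1=2C_2$, and let $X_j$ be the positive part of $\sup_{y\in B_T}\{|\partial_jH(y)|-C_1\sqrt{M-H(y)}\}$.

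For $s\ge1$, the bound \eqref{eq:level} holds for all $L=4^ls^2$, $l\ge0$, with probability at least $1-Ce^{-cs^2}$. Given $y\in B_T$, take the least $l$ with $y\in\cM(4^ls^2)$. Then $2^ls\le s+2\sqrt{M-H(y)}$. It follows that $X_j\le C_2s$ on this event.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deloc}}
Work on $\Omega$. Let $x\in B$, and put $r=|x_j|$, $L=M-H(x)$ and $D=M-H(x^{-j})$. Taylor's formula at $x^{-j}$ and Proposition~\ref{prop:cav} give
\[
D\le L+r|\partial_jH(x^{-j})|+Cr^2\le L+rX_j+C_1r\sqrt D+Cr^2 .
\]
Since $C_1r\sqrt D\le D/2+C_1^2r^2/2$, we obtain
\begin{equation}\label{eq:D}
D\le2L+2rX_j+Cr^2 .
\end{equation}
The vector $x^{-j}$ uses at most $n-r^p$ of the constraint. By homogeneity, $H(x^{-j})\le(1-r^p/n)^{d/p}M$, and so $D\ge cr^p$. Hence
\[
cr^p\le2L+2rX_j+Cr^2 .
\]
Because $p>2$, this is the first assertion. The second follows from a union bound for $\max_jX_j$.\qed

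\section{Proofs for pair interactions}\label{sec:pair}

Throughout this section $d=2$. Then $H(x)=\frac12\la Wx,x\ra$, where
\[
W=n^{-1/2}(g+g^{\mathsf T})+\tfrac{2J}n\mathbf 1\mathbf 1^{\mathsf T}.
\]
Let $V(t)=|t|^p/p$, with $V'$ acting on vectors coordinatewise, and define
\[
\cE_W(y)=\tfrac12\la Wy,y\ra-\sum_{i=1}^nV(y_i),\qquad y\in\R^n .
\]
The function $\phi(t)=t^p/p-t^2/2+1/2-1/p$ is positive on $[0,\infty)$, except for a nondegenerate double zero at $t=1$, and it grows faster than $t^2$. Thus, for some $c_p>0$,
\begin{equation}\label{eq:phi}
\phi(t)\ge c_p(t-1)^2\qquad(t\ge0).
\end{equation}
On $\Omega$ we have $\|W\|\le C$, and $b:=(2M/n)^{1/(p-2)}$ lies in $[c,C]$. For $\omega\in S_{n,p}$ and $t\ge0$, direct substitution gives
\begin{equation}\label{eq:rad}
\cE_W(tb\,\omega)=b^2M(1-2/p)-b^2t^2\bigl(M-H(\omega)\bigr)-2b^2M\phi(t).
\end{equation}
So the maximizers of $\cE_W$ are exactly the points $x=b\sigma$ with $\sigma$ a ground state. They satisfy
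\begin{equation}\label{eq:opt}
Wx=V'(x),\qquad W\preceq(p-1)\operatorname{diag}(|x_i|^{p-2}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:gap}}
Let $\xi'$ be an independent copy of $\xi$, and let $q=\pr(|\xi+\xi'|\ge1)$. This is positive because $\E(\xi+\xi')^2=2$. By Hoeffding's inequality, with probability at least $1-Ce^{-cn}$, each row of $W$ has at least $qn/2$ off-diagonal entries of modulus at least $1/(2\sqrt n)$. Work on the intersection of this event with $\Omega$, and let $x=b\sigma$.

At most $qn/4$ coordinates of $x$ exceed $R_0=b(4/q)^{1/p}$ in modulus. Hence, for each $j$, the vector
\[
u=\sum_{i\ne j,\ |x_i|\le R_0}W_{ji}e_i
\]
satisfies $\la We_j,u\ra=\|u\|^2\ge q/16$. Test the matrix inequality in \eqref{eq:opt} on $e_j+\theta u$, with $\theta=(\|W\|+(p-1)R_0^{p-2})^{-1}$. This gives
\[
(p-1)|x_j|^{p-2}\ge W_{jj}+\theta\|u\|^2\ge W_{jj}+c_1
\]
for a constant $c_1>0$. Finally, $\max_j|W_{jj}|\le c_1/2$ with probability at least $1-Ce^{-cn}$.\qed

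\subsection{Proof of Theorem~\ref{thm:sharp}: upper bound}
In the rest of this section $J=0$ and $\xi$ is Gaussian. By \eqref{eq:opt}, we have $\|W\sigma\|_\infty=(2M/n)\|\sigma\|_\infty^{p-1}$. Since $M/n\to\GP_p$, the theorem is equivalent to
\begin{equation}\label{eq:goal}
\frac{\|W\sigma\|_\infty}{\|\sigma\|_{n,2}\sqrt{\log n}}\longrightarrow2\qquad\text{in probability.}
\end{equation}

With probability tending to one, $\max_jX_j\le C\sqrt{\log n}$. Theorem~\ref{thm:deloc} and \eqref{eq:D} then give $\sigma^{-j}\in\cM(L)$ for all $j$, where
\[
L=C(\log n)^{p/(2p-2)}=o(\log n).
\]
By \eqref{eq:incl} and Theorem~\ref{thm:width}, with probability tending to one, $\sigma^{-j}\in\cA_j(L)$ and $w(\cA_j(L))\le C\sqrt L$ for all $j$.

Fix $\eps>0$. For a fixed $y$ with $y_j=0$, the variable $(Wy)_j$ is centered Gaussian with variance $2\|y\|_{n,2}^2$. Conditionally on $\mathcal F_{[n]\setminus\{j\}}$, Gaussian concentration shows that for each $t>0$,
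\[
\sup\bigl\{|(Wy)_j|:y\in\cA_j(L),\ \|y\|_{n,2}\le t\bigr\}\le w(\cA_j(L))+(2+\eps)t\sqrt{\log n}
\]
except with probability $n^{-(1+\eps/2)^2}$. Take a union bound over $j$ and over $t\in\{\eps,2\eps,\dots,\lceil1/\eps\rceil\eps\}$. Since $|(W\sigma)_j-(W\sigma^{-j})_j|\le C|\sigma_j|=o(\sqrt{\log n})$, with probability tending to one,
\[
\|W\sigma\|_\infty\le\bigl((2+\eps)(\|\sigma\|_{n,2}+\eps)+o(1)\bigr)\sqrt{\log n}.
\]
As $\|\sigma\|_{n,2}\ge c$, this proves the upper bound in \eqref{eq:goal}.

\subsection{Proof of Theorem~\ref{thm:sharp}: lower bound}
The matrix $W$ has density $\varphi(W)\propto\exp(-n\|W\|_F^2/8)$ on symmetric matrices. The function $W\mapsto\max\cE_W$ is finite and convex, and $xx^{\mathsf T}/2$ is a subgradient for each maximizer $x$. Convex functions are differentiable almost everywhere, so the maximizer is almost surely unique up to sign.

\subsubsection{Good sites}
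For $K\ge1$, let $\cG_j$ be the set of pairs $(x,W)$ such that $x$ maximizes $\cE_W$, has no zero coordinate, and satisfies:
\begin{enumerate}
\item[(G1)] $\|W\|\le K$ and $1/K\le\|x\|_{n,2}\le K$;
\item[(G2)] $0<x_j\le K$ and $|(W^2x)_j|\le K$;
\item[(G3)] $\cE_W(y)+V(y_j)\le\cE_W(x)+K(1+y_j^2)$ for all $y\in\R^n$.
\end{enumerate}

\begin{lem}\label{lem:good}
For each $\delta>0$ there is $K$ such that, for large $n$, the following holds with probability at least $1-\delta$. For at least $n/2$ sites $j$, one of the pairs $(\pm b\sigma,W)$ belongs to $\cG_j$.
\end{lem}

\begin{proof}
Work on $\Omega$ and on the event of Theorem~\ref{thm:gap}, and put $x=b\sigma$. Then $x$ has no zero coordinate, and (G1) holds for large $K$. Both $\|x\|^2$ and $\|W^2x\|^2$ are at most $Cn$. So for large $K$, at least $3n/4$ sites satisfy (G2) for one of $\pm x$.

By Proposition~\ref{prop:cav} and Markov's inequality, there is $K_0$ such that, with probability at least $1-\delta/2$, at least $3n/4$ sites have $X_j\le K_0$. We check (G3) at such a site. Let $y_j=0$ and $D=\cE_W(x)-\cE_W(y)$. Write $y=tb\,\omega$ with $t\ge0$, $\omega\in S_{n,p}$ and $\omega_j=0$. By \eqref{eq:phi} and \eqref{eq:rad},
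\[
tb\sqrt{M-H(\omega)}\le\sqrt D,\qquad t\le1+C\sqrt D .
\]
Proposition~\ref{prop:cav}, applied to $\omega$, now gives $|(Wy)_j|\le K_1(1+\sqrt D)$, where $K_1$ depends only on $K_0$ and $p$. For any $s\in\R$,
\[
\cE_W(y+se_j)+V(s)=\cE_W(x)-D+s(Wy)_j+\tfrac12W_{jj}s^2\le\cE_W(x)+K_1|s|+\bigl(\tfrac14K_1^2+C\bigr)s^2 .
\]
This is (G3) for large $K$.
\end{proof}

\subsubsection{The density of the maximizer}
Let $x$ have no zero coordinate. The equation $Wx=V'(x)$ then determines the diagonal of $W$ from its off-diagonal part $W_{\rm off}$. We equip this affine space of matrices with the measure
\[
\nu_x(dW)=\frac{dW_{\rm off}}{\prod_i|x_i|}.
\]
Differentiating the equation at fixed $W_{\rm off}$ gives $x_i\,dW_{ii}=-(\nabla^2\cE_W(x)\,dx)_i$. So the $C^1$ map $(x,W_{\rm off})\mapsto W$ has Jacobian $|\det\nabla^2\cE_W(x)|/\prod_i|x_i|$. By the area formula, for every Borel $f\ge0$,
\[
\E\sum_xf(x,W)=\int dx\int f(x,W)\,|\det\nabla^2\cE_W(x)|\,\varphi(W)\,\nu_x(dW),
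\]
where the sum is over the critical points of $\cE_W$ with no zero coordinate.

Let $\rho(x)$ be the inner integral when $f$ is the indicator that $x$ maximizes $\cE_W$. Let $\rho_j(x)$ be the inner integral when $f$ is the indicator of $\cG_j$. Uniqueness up to sign gives $\int\rho\le2$.

\begin{lem}[Raising one coordinate]\label{lem:switch}
For each $K$ there are $r_0$ and $C_K$ such that the following holds for large $n$. Suppose that $u_j=0$, that $u$ has no other zero coordinate, and that $0<a\le K$ and $r_0\le r\le\log n$. Then
\[
\rho(u+re_j)\ge\exp\Bigl(-\frac{r^{2p-2}}{4\|u\|_{n,2}^2}-C_Kr^p\Bigr)\rho_j(u+ae_j).
\]
\end{lem}

\begin{proof}
Put $x=u+ae_j$, $x'=u+re_j$, $N=\|u\|$ and $\hat u=u/N$. We may assume that $\rho_j(x)>0$, and then $\sqrt n/(2K)\le N\le K\sqrt n$ for large $n$. We take $r_0>K$. Define
\[
R(y)=\frac{\la\hat u,y\ra}N,\qquad Ay=y-(r-a)R(y)e_j .
\]
Then $R(x')=1$, $Ax'=x$ and $\det A=1$. Let
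\[
s=V'(r)-V'(a),\qquad q=sr-(r-a)V'(a),\qquad Q=\frac sN(e_j\hat u^{\mathsf T}+\hat ue_j^{\mathsf T})-\frac q{N^2}\hat u\hat u^{\mathsf T}.
\]
We study the affine map $W\mapsto W'=A^{\mathsf T}WA+Q$. It satisfies
\begin{equation}\label{eq:psi}
\cE_{W'}(y)=\cE_W(Ay)+\psi(y),\qquad\psi(y)=V((Ay)_j)-V(y_j)+sy_jR(y)-\tfrac q2R(y)^2 .
\end{equation}
Write $\Psi(t,t_0)=V(t)-V(t_0)-V'(t_0)(t-t_0)$. Set $\alpha=y_j-r$, $\eta=R(y)-1$ and $\zeta=(Ay)_j$, so that $\zeta-a=\alpha-(r-a)\eta$. Our choice of $s$ and $q$ cancels the terms of $\psi$ that are linear in $\alpha$ and $\eta$. What remains is
\begin{equation}\label{eq:theta}
\psi(y)-\psi(x')=\Psi(\zeta,a)-\Theta(y),\qquad\Theta(y)=\Psi(y_j,r)-s\alpha\eta+\tfrac q2\eta^2 .
\end{equation}
In particular, $\nabla\psi(x')=0$.

\smallskip\noindent\textbf{Step 1: The map sends $\nu_x$ to $\nu_{x'}$.}
Since $\det A=1$, the map preserves Lebesgue measure on symmetric matrices. In the coordinates $(W_{\rm off},z)$ with $z=Wx$, this measure is $dW_{\rm off}\,dz/\prod_i|x_i|$. The same formula holds for $W'$ with $z'=W'x'$ and $x'$ in place of $x$. Now $z'=A^{\mathsf T}z+Qx'$ depends on $z$ alone, with Jacobian one. Hence the measures on corresponding fibres agree. By \eqref{eq:psi} and $\nabla\psi(x')=0$, the fibre $z=V'(x)$ corresponds to the fibre $z'=V'(x')$.

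\smallskip\noindent\textbf{Step 2: If $(x,W)\in\cG_j$, then $x'$ maximizes $\cE_{W'}$.}
There is $K_2$, depending only on $K$ and $p$, such that $\Psi(t,a)\le K_2(t-a)^2$ for $|t-a|\le1$, and
\begin{equation}\label{eq:K2}
\cE_W(y)-\cE_W(x)+\Psi(y_j,a)\le K_2(y_j-a)^2\qquad\text{for all }y\in\R^n .
\end{equation}
Indeed, \eqref{eq:K2} follows from the maximality of $x$ when $|y_j-a|\le1$, and from (G3) otherwise.

For $t\ge0$ we have $\Psi(t,1)=\phi(t)+(t-1)^2/2$. So \eqref{eq:phi} and homogeneity give, when $y_j\ge0$,
\[
\Theta(y)\ge r^{p-2}\Bigl[\bigl(\tfrac12+c_p\bigr)\alpha^2-\frac s{r^{p-1}}\,\alpha\,(r\eta)+\frac q{2r^p}(r\eta)^2\Bigr].
\]
As $r\to\infty$, both $s/r^{p-1}$ and $q/r^p$ tend to one, uniformly in $a\le K$. The quadratic form in $(\alpha,r\eta)$ therefore has a positive definite limit. Also, $(\zeta-a)^2\le2\alpha^2+2r^2\eta^2$. Since $p>2$, we can choose $r_0$ so that
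\begin{equation}\label{eq:Th}
\Theta(y)\ge K_2(\zeta-a)^2\qquad\text{whenever }y_j\ge0 .
\end{equation}
Combine \eqref{eq:psi}, \eqref{eq:theta} and \eqref{eq:Th} with \eqref{eq:K2} at the point $Ay$. This gives $\cE_{W'}(y)\le\cE_{W'}(x')$ whenever $y_j\ge0$. As $\cE_{W'}$ is even, $x'$ is a global maximizer.

By \eqref{eq:theta} and \eqref{eq:Th}, $\psi$ has a local maximum at $x'$. Consequently
\[
-\nabla^2\cE_{W'}(x')\succeq-A^{\mathsf T}\nabla^2\cE_W(x)A\succeq0,
\]
and so $|\det\nabla^2\cE_{W'}(x')|\ge|\det\nabla^2\cE_W(x)|$.

\smallskip\noindent\textbf{Step 3: The Gaussian cost.}
Let $(x,W)\in\cG_j$ and $\tau=(r-a)/N$. The difference $\Delta=W'-W$ is
\[
\Delta=\frac sN(e_j\hat u^{\mathsf T}+\hat ue_j^{\mathsf T})-\tau\bigl(We_j\hat u^{\mathsf T}+\hat ue_j^{\mathsf T}W\bigr)+\Bigl(\tau^2W_{jj}-\frac q{N^2}\Bigr)\hat u\hat u^{\mathsf T}.
\]
By (G1) and $r\le\log n$, we have $\|\Delta\|_F\le\sqrt2\,r^{p-1}/N+C_Kr/\sqrt n$. Next, (G1) and (G2) bound both
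\[
N\la We_j,\hat u\ra=V'(a)-aW_{jj}\qquad\text{and}\qquad N\la We_j,W\hat u\ra=(W^2x)_j-a(W^2)_{jj}
\]
in absolute value by $C_K$. Hence $|\operatorname{tr}(W\Delta)|\le C_Kr^p/n$. Altogether,
\[
\log\frac{\varphi(W)}{\varphi(W')}=\frac n4\operatorname{tr}(W\Delta)+\frac n8\|\Delta\|_F^2\le\frac{nr^{2p-2}}{4N^2}+C_Kr^p .
\]
The lemma follows by integrating over $W$, using Steps 1 and 2.
\end{proof}

\subsubsection{Counting}
Fix $\eps\in(0,1/2)$ and $\delta>0$, and take $K$ from Lemma~\ref{lem:good}. Let
\[
\cU=\bigl\{x:\|x\|_\infty^{p-1}\le2(1-2\eps)\|x\|_{n,2}\sqrt{\log n}\bigr\}.
\]
Suppose that $x=u+ae_j\in\cU$, where $u_j=0$, and that $\rho_j(x)>0$. Define $\theta>0$ by
\[
\theta^{p-1}=2(1-\eps)\|u\|_{n,2}\sqrt{\log n}.
\]
By (G1) and (G2), $\theta>\|u\|_\infty$ for large $n$. For $r\in[\theta,\theta+1]$ we have $r^p=o(\log n)$, and
\[
\frac{r^{2p-2}}{4\|u\|_{n,2}^2}=\bigl((1-\eps)^2+o(1)\bigr)\log n,
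\]
uniformly in $x$. So Lemma~\ref{lem:switch} gives $\rho(u+re_j)\ge n^{\eps-1}\rho_j(x)$ for these $r$. Integrate over $r$, average over $a\in(0,K]$, and integrate over $u$. The result is
\[
\int_{\{x:\ x_j>\|x^{-j}\|_\infty\}}\rho\ \ge\ \frac{n^{\eps-1}}K\int_{\cU}\rho_j .
\]
The domains on the left are disjoint as $j$ varies. Summing over $j$ and using Lemma~\ref{lem:good}, we get
\[
2\ge\frac{n^{\eps-1}}K\sum_{j=1}^n\int_{\cU}\rho_j\ge\frac{n^\eps}{2K}\bigl(\pr(\Omega\cap\{b\sigma\in\cU\})-\delta\bigr).
\]
Let $n\to\infty$ and then $\delta\to0$. This shows that $\pr(\Omega\cap\{b\sigma\in\cU\})\to0$. For $x=b\sigma$ we have $\|x\|_\infty^{p-1}/\|x\|_{n,2}=\|W\sigma\|_\infty/\|\sigma\|_{n,2}$ by \eqref{eq:opt}. The lower bound in \eqref{eq:goal} follows.\qed

\section{Proof of Theorem~\ref{thm:peaks}}\label{sec:peaks}

Fix a small $\eta>0$. In this section $c'$ and $c(q)$ may depend on $\eta$, but $C$ does not.

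\subsection{A finite system}
Let $\Sigma=B\cap[-K,K]^n\cap\delta\mathbb Z^n$. Deleting the coordinates larger than $K$ in modulus moves a point of $B$ by at most $\sqrt{K^{2-p}n}$. After rounding the others toward zero, we see that for suitable $K$ and $\delta$, every point of $B$ is within distance $\eta\sqrt n$ of $\Sigma$. Thus $\max_\Sigma H\ge M-C\eta n$ on $\Omega$.

Choose $\beta>0$, independent of $n$, with $\log|\Sigma|\le\beta\eta n$. A sample $x$ from the Gibbs measure proportional to $e^{\beta H}$ on $\Sigma$ has $H(x)<\max_\Sigma H-2\eta n$ with probability at most $e^{-\beta\eta n}$. Therefore
\begin{equation}\label{eq:sample}
\pr\bigl(H(x)\ge M-C\eta n\bigr)\ge1-e^{-c'n}\qquad\text{for large }n.
\end{equation}

\subsection{Exponential chaos}
Let $g^{(1)},g^{(2)}$ be jointly Gaussian copies of $g$ whose corresponding entries have correlation $t\in[0,1]$. Let $\la\cdot\ra_t$ denote the average over independent samples $x,y$ from the two Gibbs measures, and put $R=\la x,y\ra/n\in[-1,1]$. Define
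\[
\Phi(t,\lambda)=\E\log\sum_{x,y\in\Sigma}\exp\bigl(\beta H^{(1)}(x)+\beta H^{(2)}(y)+\lambda nR^2\bigr).
\]
Let $(x,y)$ and $(x',y')$ be independent samples from the coupled measure in this formula. Gaussian integration by parts gives
\[
\partial_t\Phi=\frac{\beta^2}n\,\E\bigl[\la x,y\ra^2-\la x,y'\ra^2\bigr]\le\beta^2\partial_\lambda\Phi .
\]
Hence $\Phi(t,\lambda)\le\Phi(0,\lambda+\beta^2t)$. Also $\Phi(t,0)=\Phi(0,0)$.

Take $\lambda=1/(8K^2)$ and $t_1=\min(\lambda/\beta^2,1/2)$. The set $\Sigma$ and the law of $H$ are invariant under sign changes of the coordinates. So at $t=0$, the overlap has the law of $n^{-1}\sum_i\epsilon_ix_iy_i$, where the $\epsilon_i$ are independent uniform signs. Since $\sum_ix_i^2y_i^2\le K^2n$, Jensen's inequality and the subgaussian bound for random signs give
\[
\E\log\la e^{\lambda nR^2}\ra_{t_1}\le\log\E\la e^{2\lambda nR^2}\ra_0\le\log\sqrt2 .
\]
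The variable $\log\la e^{\lambda nR^2}\ra_{t_1}$ is a $C\beta\sqrt n$-Lipschitz function of independent standard Gaussians. By concentration and Markov's inequality, for each $q\in(0,1)$ and large $n$,
\begin{equation}\label{eq:smallt}
\E\la\mathbf 1_{|R|>q}\ra_{t_1}\le e^{-c(q)n},\qquad c(q)>0 .
\end{equation}

We now pass from $t_1$ to a correlation close to one. For even $m$, let
\[
f_m(t)=\E\la R^m\ra_t=n^{-m}\sum_{\mathbf i\in[n]^m}\E\bigl[G_{\mathbf i}(g^{(1)})\,G_{\mathbf i}(g^{(2)})\bigr],
\]
where $G_{\mathbf i}(g)$ is the Gibbs mean of $x_{i_1}\cdots x_{i_m}$. The Hermite expansion shows that $f_m$ is a power series in $t$ with nonnegative coefficients, and $f_m(1)\le1$. By H\"older's inequality, $f_m(t_1^\theta)\le f_m(t_1)^\theta$ for $\theta\in(0,1)$.

Choose $\theta$ so that $t:=t_1^\theta\ge1-\eta^2$, and choose $q$ so that $q^\theta=\eta/e$. Let $m$ be the largest even integer with $q^m\ge e^{-c(q)n}$, so that $m$ is of order $n$. Then \eqref{eq:smallt} gives $f_m(t_1)\le2q^m$, and therefore
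\begin{equation}\label{eq:chaos}
\E\la\mathbf 1_{|R|>\eta}\ra_t\le\eta^{-m}f_m(t)\le2e^{-m}\le e^{-c'n}.
\end{equation}

\subsection{Construction of the peaks}
For $l\ge1$, let $g^{(l)}=\sqrt t\,g+\sqrt{1-t}\,\tilde g^{(l)}$, where the $\tilde g^{(l)}$ are independent copies of $g$. Given these arrays, sample points $x^{(l)}$ independently from the corresponding Gibbs measures. By Lemma~\ref{lem:reg}, for each $l$ we have $\sup_B|H^{(l)}-H|\le C\eta n$ with exponentially small failure probability.

Take a union bound in this estimate, \eqref{eq:sample} and \eqref{eq:chaos}. For some $c''>0$, with probability at least $1-e^{-c''n}$, the event $\Omega$ holds and
\[
H(x^{(l)})\ge M-C\eta n,\qquad|\la x^{(l)},x^{(l')}\ra|\le\eta n\qquad\text{for all distinct }l,l'\le\lceil e^{c''n}\rceil .
\]
For small $\eta$ we have $M/2\le H(x^{(l)})\le\|x^{(l)}\|_{n,p}^2M$. So rescaling the points onto $S_{n,p}$ does not decrease their energies, and at most doubles their inner products. The points are distinct, because $H(x^{(l)})\ge M/2$ forces $\|x^{(l)}\|^2\ge cn$. Since $M\ge cn$, taking $\eta$ small in terms of $\eps$ completes the proof.\qed

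\section{Discussions and Further Questions}\label{sec:open}

\begin{enumerate}
\item Theorem~\ref{thm:sharp} is normalized by $\|\sigma\|_{n,2}$. We have shown that this quantity stays in $[c,1]$, but not that it converges. Its convergence would follow if the supremum over the self-overlap in the formula of \cite{CS} were attained at a single point.
\item Our lower bound on $\|\sigma\|_\infty$ is only for Gaussian pair interactions. We expect the order $(\log n)^{1/(2p-2)}$ to be exact in the whole setting of Theorem~\ref{thm:deloc}. We also do not treat unbounded non-Gaussian couplings, for which Lemma~\ref{lem:law} may fail.
\item Under the Gibbs measure at inverse temperature $\beta$, thermal fluctuations should produce coordinates of size $(\beta^{-1}\log n)^{1/p}$. This suggests a crossover to the behavior of the ground state when $\beta$ is of order $(\log n)^{(p-2)/(2p-2)}$.
\item It is natural to ask whether the largest coordinates of $\sigma$, suitably centered and scaled, converge to a Poisson process.
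\end{enumerate}

\end{document}
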